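\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{mainA}{Theorem~\ref{Thm:Twisted}}
\newtheorem*{mainB}{Theorem~\ref{Thm:Filling}}

\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Imag}{\operatorname{Im}}

\title[Explicit geometric triangulations of highly twisted links]{Explicit geometric triangulations of highly twisted links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ham and Purcell proved that the complement of a sufficiently highly twisted link has a geometric triangulation. We give a short direct proof. The tetrahedra that fill in a twist region have cross-ratios of the form $\sin^2\beta/\sin^2\alpha$, and elementary inequalities show that they are positively oriented. The proof uses no angle structures or volume maximisation. It also avoids the Epstein--Penner decomposition and the regular subdivisions on which Ge's recent general theorem rests.
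\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

An \emph{ideal triangulation} of a 3-manifold $M$ presents $M$ as a finite union of tetrahedra, with vertices removed and faces glued in pairs. It is \emph{geometric} if the tetrahedra can be realised as positively oriented ideal hyperbolic tetrahedra, none of them flat, that fit together to give a complete hyperbolic metric on $M$.

This paper gives a short proof of a theorem of Ham and Purcell~\cite{HP} on geometric triangulations of link complements. The statement needs some terms for diagrams. A \emph{twist region} is a maximal chain of bigons, or a crossing that meets no bigon. A diagram is \emph{twist-reduced} if, whenever a simple closed curve passes through two crossings and otherwise misses the diagram, those crossings lie in one twist region. A connected diagram is \emph{prime} if every simple closed curve that cuts it in just two points, away from the crossings, has no crossings on one side.

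\begin{mainA}[Ham--Purcell]
Given $n\geq 2$, there is a number $A_n$ with the following property. If a link $K\subset S^3$ has a prime, twist-reduced diagram whose $n$ twist regions each contain $A_n$ or more crossings, then $S^3-K$ has a geometric triangulation.
\end{mainA}

Encircle the two strands of each twist region by an unknot, called a \emph{crossing circle}, and delete crossings in pairs until each region has at most one left. A remaining crossing is a \emph{half-twist}, and the resulting link is \emph{fully augmented}. Dehn filling its crossing circles restores $S^3-K$. As in~\cite{HP}, we treat all long fillings at once.

\begin{mainB}[Ham--Purcell]
For each hyperbolic fully augmented link $L$ with $n\geq 2$ crossing circles there is a number $A$ with the following property. Every manifold obtained from $S^3-L$ by filling any subset of the crossing circles, along slopes of length at least $A$, has a geometric triangulation.
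\end{mainB}

We keep the outline of~\cite{HP}, which builds on Gu\'eritaud and Schleimer~\cite{GS}. One triangulates $S^3-L$ with two tetrahedra at each crossing circle, and replaces each such pair by a layered solid torus. The difficulty is to show that the layered tetrahedra are positively oriented. Their number grows without bound, so continuity alone does not settle this.

In~\cite{HP} this is done by constructing angle structures on the solid torus, showing that volume has an interior maximum, applying the Casson--Rivin theorem, and identifying the result with a spun solid torus through a rigidity theorem. Our observation is that there are no shapes left to solve for. Thurston's deformation of $S^3-L$ has already placed every vertex of the solid torus, and each layered tetrahedron has vertices
\[ 1,\quad e^{2i\alpha},\quad e^{2i\beta},\quad e^{2i(\alpha+\beta)}, \qquad\text{where } p\alpha+q\beta=\pi \]
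for some positive integers $p,q$. Its cross-ratio is $\sin^2\beta/\sin^2\alpha$. A few lines of calculus (Lemma~\ref{Lem:Sine}) put this number in the upper half-plane, and replace all four steps.

\subsection{Earlier work on geometric triangulations}

Epstein and Penner decomposed every cusped hyperbolic 3-manifold into convex ideal polyhedra~\cite{EP}. Ge has recently shown that this decomposition can always be refined to a geometric triangulation~\cite{Ge}. He finds compatible height functions on the polyhedra by a dimension count, passes to the regular subdivisions they define, and repeats. His theorem implies both statements above once the manifolds are known to be hyperbolic, and with~\cite{FP} it gives a constant independent of $n$.

Ge's result is far more general than what we prove. His argument is also short, and we do not claim that ours is shorter for a reader who takes its prerequisites as given. The simplification relative to his route lies in what has to be known. That route first establishes hyperbolicity, for instance from the classical Theorems~\ref{Thm:Polyhedra} and~\ref{Thm:Thurston} below, and then needs the Epstein--Penner theorem and the theory of regular subdivisions. Here those two classical theorems are the only geometric input beyond Thurston's gluing and completeness criteria. Our proof also names the triangulation: it is read off from the diagram and the slopes.

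Several ingredients are borrowed. Layered solid tori are due to Jaco and Rubinstein~\cite{JR}. Their geometry goes back to the work of J{\o}rgensen~\cite{Jorgensen} and of Drumm and Poritz~\cite{DP} on Ford domains of cyclic groups, and Gu\'eritaud~\cite{Gueritaud} treats a spherical analogue. Futer, Hamilton and Hoffman~\cite{FHH} use the same layering inside an unfilled cusp. In Proposition~\ref{Prop:Acute}, the first step and the case without a half-twist follow~\cite{HP}. We prove them again, and use no result of~\cite{HP} or~\cite{Ge}. We do not revisit the effective theorems for special families in the second half of~\cite{HP}.

\subsection{Organisation}
Section~\ref{Sec:FAL} triangulates fully augmented links. Section~\ref{Sec:LST} describes layered solid tori and proves the inequality for their shapes. Section~\ref{Sec:Filling} combines these to prove both theorems.

\section{Fully augmented links}\label{Sec:FAL}

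We work in the upper half-space model of $\HH^3$, and write $[z_0,\dots,z_k]$ for the convex hull of points $z_i\in\CC\cup\{\infty\}$. When a cusp is placed at $\infty$, we identify its fundamental group with a lattice $\Lambda\subset\CC$ of translations. A slope is then represented by a primitive vector $s\in\Lambda$, and its length on a fixed cusp torus is proportional to $|s|$.

The following description is due to Agol and D.~Thurston~\cite[Appendix]{Lackenby}; see also \cite[Section~2]{FP} and \cite[Sections~2 and~3]{Purcell}.

\begin{theorem}\label{Thm:Polyhedra}
Fully augmenting a prime, twist-reduced diagram with at least two twist regions gives a hyperbolic link. The complement of any hyperbolic fully augmented link is glued from a convex right-angled ideal polyhedron $P$ and its mirror image $P'$, whose faces are coloured white and shaded, as follows.
\begin{enumerate}
\item Each white face of $P$ is glued to its mirror image in $P'$ by the reflection.
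\item Each crossing circle corresponds to one vertex of $P$, called a \emph{circle vertex}, and to its mirror image. Each shaded face is a triangle with exactly one circle vertex.
\item A circle vertex can be put at $\infty$ so that $P$ lies over the rectangle with corners $0,1,\omega+1,\omega$, where $\omega$ is on the positive imaginary axis, and $P'$ lies over its reflection in that axis. The faces over the horizontal sides are shaded. The lattice $\Lambda$ is generated by $2$ and $\omega$ if the crossing circle has no half-twist, and by $2$ and $\omega+1$ if it has one.
\end{enumerate}
\end{theorem}

We want two tetrahedra at each crossing circle, arranged so that the filling slope points into an acute angle of the cusp triangulation.

\begin{proposition}\label{Prop:Acute}
Let $L$ be a hyperbolic fully augmented link, and choose a vector $s$ in the lattice $\Lambda$ of each crossing circle. Then $S^3-L$ has a geometric triangulation, taken from a finite list that depends only on $L$, with the following properties.
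\begin{enumerate}
\item No tetrahedron has more than one vertex on the crossing circles.
\item Each crossing circle meets exactly two tetrahedra. After a translation of coordinates they lift to $[0,a,b,\infty]$ and $[a,b,a+b,\infty]$, where $(a,b)$ is a basis of $\Lambda$ with
\[ 0<\arg(b/a)<\pi/2 \qquad\text{and}\qquad s=pa+qb,\quad p,q\geq 0. \]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: four tetrahedra at each crossing circle.}
Put a circle vertex $v$ at $\infty$ as in Theorem~\ref{Thm:Polyhedra}. The other vertices of $P$ lie in the rectangle. So the hemisphere through its corners cuts $P$ into two pieces: a pyramid with apex $v$, and the convex hull of the vertices other than $v$. Each corner shares a shaded triangle with $v$, so is not a circle vertex. Hence no pyramid contains the apex of another, and we can cut off all the pyramids in turn.

What remains is a convex ideal polyhedron having their bases as faces or, if it is flat, their common base. Triangulate it by coning from a vertex, and cut each pyramid in two along the diagonal that its base receives. Give $P'$ the mirror image triangulation. The white faces match by symmetry and the shaded faces are triangles, so we have a geometric triangulation of $S^3-L$ satisfying~(1).

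At a given crossing circle, the diagonals of the two bases are mirror images. Applying $z\mapsto\omega-z$ if necessary, we may assume that they meet at $0$. The four tetrahedra at this cusp are then
\[ [0,\pm1,\omega\pm1,\infty] \qquad\text{and}\qquad [0,\omega,\omega\pm1,\infty], \]
with equal signs within each bracket. See Figure~\ref{Fig:Cusp}, left.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05, every node/.style={font=\small}]
\draw[very thick] (-1,0) rectangle (1,1.3);
\draw (-1,1.3)--(0,0)--(1,1.3) (0,0)--(0,1.3);
\node[below] at (-1,0) {$-1$}; \node[below] at (0,0) {$0$}; \node[below] at (1,0) {$1$};
\node[above] at (-1,1.3) {$\omega-1$}; \node[above] at (0,1.3) {$\omega$}; \node[above] at (1,1.3) {$\omega+1$};
\begin{scope}[xshift=5cm,yshift=-0.65cm]
\draw[very thick] (0,0)--(1,1.3)--(0,2.6)--(-1,1.3)--cycle;
\draw (0,0)--(0,2.6) (-1,1.3)--(1,1.3);
\node[below] at (0,0) {$0$}; \node[above] at (0,2.6) {$2\omega$};
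\node[left] at (-1,1.3) {$\omega-1$}; \node[right] at (1,1.3) {$\omega+1$};
\node[above right] at (0,1.3) {$\omega$};
\end{scope}
\end{tikzpicture}
\caption{The four tetrahedra seen from $\infty$, with the parallelogram $\Pi$ in bold. Left: no half-twist. Right: a half-twist.}
\label{Fig:Cusp}
\end{figure}

\emph{Step 2: two tetrahedra at each crossing circle.}
We find a fundamental parallelogram $\Pi$ for $\Lambda$ such that, for either diagonal of $\Pi$, these four tetrahedra can be recut to leave at $\infty$ only the two tetrahedra over the halves of $\Pi$.

Suppose there is no half-twist, and let $\Pi$ be the rectangle with corners $\pm1$, $\omega\pm1$. Let $W$ be the vertical quadrilateral $[-1,0,1,\infty]$. The tetrahedra $[0,\omega,\omega\pm1,\infty]$ form a pyramid with apex $0$ and base $W+\omega$. Recut it into $[0,\omega-1,\omega,\omega+1]$ and $[0,\omega-1,\omega+1,\infty]$. Three tetrahedra now contain the edge $[0,\infty]$. The corners of $\Pi$ span a planar ideal quadrilateral, and $[0,\infty]$ crosses its plane at a point of its side $[-1,1]$. So these three tetrahedra make up the double pyramid over that quadrilateral with apexes $0$ and $\infty$. Either diagonal of $\Pi$ cuts the double pyramid into four tetrahedra, as required. The only outer faces that have changed lie in $W$ and $W+\omega$. These two quadrilaterals are glued by the translation $\omega$, and their new diagonals $[-1,1]$ and $[\omega-1,\omega+1]$ match.

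Suppose there is a half-twist, and let $\Pi$ be the rhombus with corners $0$, $\omega\pm1$, $2\omega$. Translate $[0,\pm1,\omega\pm1,\infty]$ by $\omega\mp1\in\Lambda$. The four tetrahedra now lie over $\Pi$ and surround the edge $[\omega,\infty]$; see Figure~\ref{Fig:Cusp}, right. If $x,x'$ are the ends of either diagonal of $\Pi$, the four tetrahedra form two pyramids over the vertical quadrilateral $[x,\omega,x',\infty]$. Recut both along $[x,x']$ instead of $[\omega,\infty]$. No outer face changes, and the two tetrahedra left at $\infty$ lie over the halves of $\Pi$.

\emph{Step 3: the choice of diagonal.}
Choose the signs of the side vectors $u,u'$ of $\Pi$ so that $s$ is a nonnegative combination of them, and use the diagonal $u+u'$. Then $s$ is a nonnegative combination of $u+u'$ and one of $u,u'$. Call these two vectors $a,b$, in anticlockwise order. They form a basis of $\Lambda$, and the edges of the cusp triangulation are $\pm a$, $\pm b$, $\pm(a-b)$. In a rectangle or a rhombus, the angle between a side and a diagonal leaving the same corner is acute. This gives~(2). With Step~1 fixed, there are only two possible triangulations at each crossing circle, so the list is finite.
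\end{proof}

\section{Layered solid tori}\label{Sec:LST}

For a basis $(a,b)$ of a lattice $\Lambda$, let $S(a,b)$ be the ideal triangulation of the punctured torus $(\CC-\Lambda)/\Lambda$ by the triangles $(0,a,b)$ and $(a+b,a,b)$. We recall the layered solid torus, phrased in terms of Euclid's algorithm.

\begin{construction}\label{Con:LST}
Let $s=pa+qb$, where $p,q\geq1$ are coprime and not both $1$. On $S(a,b)$ stack a tetrahedron with vertices $(0,a,b,a+b)$, which exchanges the edge $a-b$ for the edge $a+b$. Then replace
\[ (a,b;\,p,q) \quad\text{by}\quad
\begin{cases}
(a,\,a+b;\ p-q,\,q) & \text{if } p>q,\\
(a+b,\,b;\ p,\,q-p) & \text{if } p<q.
\end{cases} \]
In the new notation we still have $s=pa+qb$, and the exposed surface is $S(a,b)$. Repeat until $p=q=1$. At that point add no tetrahedron, but fold the triangle $(0,a,b)$ onto $(a+b,a,b)$ across their common edge from $a$ to $b$.
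\end{construction}

The result $V$ is a solid torus with one boundary point removed. Its boundary is the initial surface $S(a,b)$, and its meridian is $s$. This is a purely topological fact; see~\cite{JR} or \cite[Section~3.2]{GS}. All the bases that occur have the same orientation, and each tetrahedron lies on the inner side of its face $(0,a,b)$. So the orderings $(0,a,b,a+b)$ all define the same orientation of $V$.

We use the cross-ratio
\[ \chi(z_0,z_1,z_2,z_3)=\frac{(z_2-z_0)(z_3-z_1)}{(z_1-z_0)(z_3-z_2)}, \]
and orient $\HH^3$ so that an ordered ideal tetrahedron is positive exactly when $\Imag\chi>0$. Thus $\chi(0,a,b,\infty)=b/a$. Since $(e^{2i\alpha}-1)^2=-4e^{2i\alpha}\sin^2\alpha$, we also have
\begin{equation}\label{Eqn:Shape}
\chi\bigl(1,e^{2i\alpha},e^{2i\beta},e^{2i(\alpha+\beta)}\bigr)
=\frac{e^{2i\alpha}(e^{2i\beta}-1)^2}{e^{2i\beta}(e^{2i\alpha}-1)^2}
=\frac{\sin^2\beta}{\sin^2\alpha}.
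\end{equation}

\begin{lemma}\label{Lem:Sine}
Let $p,q\geq1$ be integers, not both $1$. Let $\alpha,\beta$ be nonzero complex numbers with $p\alpha+q\beta=\pi$ and $0<\arg(\beta/\alpha)<\pi/2$. Then $\sin^2\beta/\sin^2\alpha$ is defined and has positive imaginary part.
\end{lemma}

\begin{proof}
The positive real axis lies inside the acute sector spanned by $\alpha$ and $\beta$. So $\alpha=x-iy$ and $\beta=x'+iy'$, where $x,y,x',y'>0$ and
\[ px+qx'=\pi,\qquad py=qy'. \]
In particular $x,x'<\pi$. The identity $\sin(x+iy)=\sin x\cosh y+i\cos x\sinh y$ shows that $\sin\alpha$ and $\sin\beta$ have positive real part, and that $\sin\beta/\sin\alpha$ has argument
\[ \theta=\arctan(\tanh y\cot x)+\arctan(\tanh y'\cot x'). \]
We need $0<\theta<\pi/2$. Since $0<\tanh t<t$ for $t>0$, and $\cot t<1/t$ on $(0,\pi)$,
\[ \theta<\arctan(y/x)+\arctan(y'/x')=\arg(\beta/\alpha)<\pi/2. \]

If $x,x'<\pi/2$, then both terms of $\theta$ are positive. Otherwise we may assume by symmetry that $x'\geq\pi/2$. Then $q=1$, so $p\geq2$, $y'=py$ and $px=\pi-x'\leq\pi/2$. Concavity of $\tanh$ and convexity of $\tan$ give $\tanh(py)<p\tanh y$ and $0\leq\cot(px)<(\cot x)/p$. Hence
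\[ -\tanh y'\cot x'=\tanh(py)\cot(px)<\tanh y\cot x, \]
and again $\theta>0$.
\end{proof}

\section{Dehn filling}\label{Sec:Filling}

Suppose the shapes in a geometric triangulation are deformed so that they still glue to a hyperbolic structure, possibly incomplete. Develop this structure with a given cusp at $\infty$. Each $x$ in the cusp group $\Lambda$ then acts on $\CC$ by an affine map with derivative $e^{H(x)}$. Here $H\colon\Lambda\to\CC$ is the \emph{logarithmic holonomy}, a homomorphism that depends continuously on the shapes and vanishes when the cusp is complete.

We use Thurston's Dehn filling theorem~\cite{Thurston} in its original form, for a manifold that comes with a geometric triangulation; see \cite[Section~4]{NZ} or \cite[Sections~E.5 and~E.6]{BP}.

\begin{theorem}[Thurston]\label{Thm:Thurston}
Let $N$ be an oriented cusped hyperbolic 3-manifold with a geometric triangulation. On some of the cusps choose primitive vectors $s$. If these are all long enough, then the tetrahedra have new positively oriented shapes that glue to a hyperbolic structure on $N$, in which $H(s)=2\pi i$ at each chosen cusp and the other cusps are complete. The new shapes tend to the original ones as the shortest of the chosen lengths tends to infinity.
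\end{theorem}

We also need a standard way to recognise a geometric triangulation; compare \cite[Section~E.6]{BP}.

\begin{lemma}\label{Lem:Criterion}
Let $M$ be the interior of a compact oriented 3-manifold bounded by tori, with an ideal triangulation. Let $\rho\colon\pi_1M\to\PSL_2(\CC)$ be a representation sending each peripheral element to a parabolic or to the identity. Let $f$ be a $\rho$-equivariant map from the ideal vertices of the universal cover $\widetilde M$ to $\CC\cup\{\infty\}$. If
\[ \Imag\chi\bigl(f(v_0),f(v_1),f(v_2),f(v_3)\bigr)>0 \]
for every positively ordered tetrahedron $(v_0,v_1,v_2,v_3)$, then the triangulation is geometric.
\end{lemma}

\begin{proof}
Give each tetrahedron the shape prescribed by $f$. The images of the tetrahedra around an edge of $\widetilde M$ are positively oriented and close up in $\HH^3$. So there is no shearing, and the angle sum at the edge is a positive multiple of $2\pi$. Since $M$ has Euler characteristic zero, it has as many edges as tetrahedra. The six angles of each tetrahedron add to $2\pi$, so every angle sum is exactly $2\pi$. We obtain a hyperbolic structure with holonomy $\rho$. The similarity structure on each cusp torus has holonomy consisting of translations, so the metric is complete by Thurston's completeness criterion.
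\end{proof}

\begin{theorem}[Ham--Purcell]\label{Thm:Filling}
For each hyperbolic fully augmented link $L$ with $n\geq 2$ crossing circles there is a number $A$ with the following property. Every manifold obtained from $S^3-L$ by filling any subset of the crossing circles, along slopes of length at least $A$, has a geometric triangulation.
\end{theorem}

\begin{proof}
Let $N=S^3-L$, and let $M$ be the filled manifold. Triangulate $N$ by Proposition~\ref{Prop:Acute}, using the filling slopes, and $s=0$ at any unfilled crossing circle. Only finitely many triangulations and initial bases $(a,b)$ can arise. So a single bound $A$ will serve each time we ask below for the slopes to be long.

Deform the triangulation by Theorem~\ref{Thm:Thurston}. Let $\rho$ be the holonomy of the new structure. Let $f$ be the $\rho$-equivariant map that sends each ideal vertex of $\widetilde N$ to its developed position.

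\emph{Step 1: the vertices.}
Fix a crossing circle that is to be filled along $s$, and label the vertices around it by $\Lambda\cup\{\infty\}$, as in Proposition~\ref{Prop:Acute}. Arrange that $f(\infty)=\infty$. For long slopes, $H(a)$ and $H(b)$ are small, and they are not both zero because $H(s)=2\pi i$. So the abelian affine group $\rho(\Lambda)$ contains a map that is not a translation, and therefore has a fixed point in $\CC$. This point is not $f(0)$, since $f(a)\neq f(0)$. Move the fixed point to $0$ and move $f(0)$ to $1$. Then
\begin{equation}\label{Eqn:Vertices}
f(x)=e^{H(x)} \qquad\text{for all } x\in\Lambda.
\end{equation}
The tetrahedron $(0,a,b,\infty)$ now has shape $(e^{H(b)}-1)/(e^{H(a)}-1)$. As the slopes lengthen, this tends to $b/a$ while $H(a)$ and $H(b)$ tend to $0$. Hence $H(b)/H(a)$ tends to $b/a$, and for long slopes
\begin{equation}\label{Eqn:Acute}
0<\arg\bigl(H(b)/H(a)\bigr)<\pi/2.
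\end{equation}

\emph{Step 2: the triangulation.}
A long slope $s$ is none of $a$, $b$, $a+b$, so Construction~\ref{Con:LST} applies. Replace the two tetrahedra at the cusp by the layered solid torus $V$. Glued along their vertical faces, those two tetrahedra form $T^2\times[0,\infty)$ with one boundary point removed. This space is homeomorphic to $V$ minus its core, by a map that is the identity on the boundary $S(a,b)$. So the replacement performs Dehn filling along $s$. By Proposition~\ref{Prop:Acute}(1), we can make it independently at each filled cusp, and the vertex of each $V$ lies on an unfilled cusp. We obtain an ideal triangulation of $M$.

Each filling slope acts as $z\mapsto e^{2\pi i}z$, so $\rho$ factors through $\pi_1M$. The ideal vertices of $\widetilde M$ are the vertices of $\widetilde N$ at unfilled cusps, taken modulo the kernel of $\pi_1N\to\pi_1M$. So $f$ descends to them. The unfilled cusps are complete, so their holonomy is parabolic.

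\emph{Step 3: the orientations.}
The tetrahedra outside the solid tori are positive by Theorem~\ref{Thm:Thurston}. The first tetrahedron of $V$ lies on the same side of the face $(0,a,b)$ as the positively ordered tetrahedron $(0,a,b,\infty)$ that was removed. So at every stage of Construction~\ref{Con:LST}, the ordering $(0,a,b,a+b)$ is positive in $M$.

At any stage where a tetrahedron is added, put $\alpha=H(a)/2i$ and $\beta=H(b)/2i$. Then $p,q\geq1$ are not both $1$, and $p\alpha+q\beta=H(s)/2i=\pi$. Inequality~\eqref{Eqn:Acute} holds at every stage, since replacing one of $H(a),H(b)$ by their sum only narrows the sector they span. By~\eqref{Eqn:Vertices} and~\eqref{Eqn:Shape}, the map $f$ gives the tetrahedron the cross-ratio $\sin^2\beta/\sin^2\alpha$. This has positive imaginary part by Lemma~\ref{Lem:Sine}. Lemma~\ref{Lem:Criterion} now shows that the triangulation of $M$ is geometric.
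\end{proof}

The theorem on highly twisted links follows by the finiteness argument of~\cite{HP}.

\begin{theorem}[Ham--Purcell]\label{Thm:Twisted}
Given $n\geq 2$, there is a number $A_n$ with the following property. If a link $K\subset S^3$ has a prime, twist-reduced diagram whose $n$ twist regions each contain $A_n$ or more crossings, then $S^3-K$ has a geometric triangulation.
\end{theorem}

\begin{proof}
Let $L$ be obtained by fully augmenting the diagram. It is hyperbolic by Theorem~\ref{Thm:Polyhedra}. It has a connected diagram with at most $5n$ crossings, so it is one of finitely many links. A twist region with $c$ crossings is restored by filling its crossing circle along $\mu\pm\lfloor c/2\rfloor\lambda$, where $\mu$ and $\lambda$ are the meridian and longitude. The length of this slope tends to infinity with $c$. Choose $A_n$ so that, for every crossing circle of each of the finitely many links, $c\geq A_n$ makes this length at least the constant of Theorem~\ref{Thm:Filling}.
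\end{proof}

\end{document}
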